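# Sparse Multipath MIMO Broadcast Channels With High-Order Nulls and Minimum Channel State Feedback

Claude

*Autonomous unpublished manuscript*

*Abstract*—A multi-antenna downlink keeps its full multiplexing gain only if the channel state feedback grows with the transmit power $P$. For the geometric channels used to model large arrays, the minimum growth rate has been unknown. We consider $K$ users, $s$ paths per user and $M$ antennas, and allow arbitrary feedback encoders and arbitrary downlink codes. It is first shown, for every fading distribution, that linear precoding needs the least feedback up to constants. For a linear array with $M>s^2(K-1)$, the minimum feedback is then found exactly, up to a term bounded in $P$. It equals $\frac{s^2(K-1)}{2(M-1)}\log P$ bits per user when $s(K-1)$ divides $M-1$, and it is attained by placing high-order nulls at coarsely quantized angles. For all $M\ge K$, the coefficient of $\log P$ is $\min\{K,s,s^2K/M\}$ per user within absolute constant factors. For large planar arrays it decays as $M^{-1/2}$.

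## I. INTRODUCTION

Multiuser precoding requires channel state information (CSI) at the base station (BS). In frequency-division duplexed systems this information is quantized and returned by the users. For independent Rayleigh fading with $K=M$, Jindal [1] showed that zero forcing keeps a bounded rate loss if each user returns $(M-1)\log P+O(1)$ bits.

Converse results that cover all transmission schemes came later. The required CSI accuracy was studied in [2]. Davoodi and Jafar [3] bounded the multiplexing gain through the peak of the conditional density of the channel coefficients, and their bound is tight for two users and two antennas.

Large arrays are usually described by a different model, in which each channel is a sum of a few plane waves. For single-path channels, Alkhateeb, Leus and Heath [4] quantized an effective channel of dimension $K$ and obtained a sufficient number of bits that is linear in $\log P$. Shen *et al.* [5] showed that $(s-1)\log P+O(1)$ bits per user suffice when the BS already has the path angles. Rate–distortion limits for reproducing Gaussian and Gaussian-mixture channels were derived in [6] and [7].

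These studies leave open how much feedback a geometric channel actually needs. The laws in [4] and [5] describe particular precoders, while [6] and [7] concern the accuracy of the channel estimate. The converse in [3] excludes channels in which some coefficients are functions of the others, and this is the situation in a large array. To our knowledge, no matching converse is available even for one path per user. The contributions of this paper are as follows.

- For every fading distribution, we show that the minimum feedback over all codes equals, up to constants, a single-letter rate–distortion function for linear precoders.
- For a linear array with $M>s^2(K-1)$, we prove that $\beta\log P+O(1)$ bits in total are necessary and sufficient for a bounded rate loss, where
$$\beta=\frac{Ks}{2}\,\psi\!\left(\frac1{Ks}\left\lfloor\frac{K(M-1)}{K-1}\right\rfloor\right)\tag{1}$$
and $\psi$ is the piecewise linear function with $\psi(m)=1/m$ at the positive integers. This covers all $M\geq K$ when $s=1$. Unlike the earlier slopes, $\beta$ tends to zero as antennas are added.
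- For linear arrays of every size, and for large planar arrays, we determine the slope within absolute constant factors.

Section II describes the system and Section III gives the precoding schemes. Section IV develops the converse, and Section V derives the scaling laws. Section VI concludes the paper.

## II. SYSTEM MODEL

A BS with $M$ antennas serves $K$ single-antenna users, where $2\le K\le M$. User $k$ receives
$$y_k[t]=\mathbf h_k[t]^T\mathbf x[t]+z_k[t],$$
where the noise is independent $\mathcal{CN}(0,1)$. The matrix $\mathbf H=[\mathbf h_1\cdots\mathbf h_K]^T$ is a function of a state $\omega$ and satisfies $\mathbb E\|\mathbf H\|^2<\infty$. The state is constant over blocks of $T$ channel uses and is i.i.d. across blocks.

In the *geometric model*, $\omega$ consists of gains $g_{kl}$ and directions $\theta_{kl}$, and
$$\mathbf h_k=\sum_{l=1}^s g_{kl}\,\mathbf a(\theta_{kl}).\tag{2}$$
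For a linear array, $\theta\in[0,2\pi)$ and $\mathbf a(\theta)=[1,e^{\mathrm i\theta},\dots,e^{\mathrm i(M-1)\theta}]^T$. For an $L\times L$ planar array, $M=L^2$, $\theta\in[0,2\pi)^2$, and $\mathbf a(\theta)$ is the Kronecker product of two such vectors of length $L$. The *pattern* of a beam $\mathbf v$ is $p_{\mathbf v}(\theta)=\mathbf a(\theta)^T\mathbf v$.

Let $Q$ be the reference law under which all parameters are independent, the directions are uniform and the gains are $\mathcal{CN}(0,1)$. We assume only that the law of $\omega$ has finite relative entropy $\kappa$ with respect to $Q$. This permits sectors, unequal path powers and correlation. We often use the Donsker–Varadhan inequality
$$\mathbb E\,\varphi\le\kappa+\log\mathbb E_Q\,2^{\varphi},\tag{3}$$
which in particular gives $\mathbb E|g_{kl}|^2<\infty$.

A code spans $n$ blocks and may use common randomness $U$. A feedback encoder observes $(\omega^n,U)$ and sends a message $F$, at a rate of $B=H(F|U)/n$ bits per block. This includes separate encoders at the users, as well as joint, noncausal and variable-length encoders. The BS transmits any function of $F$, $U$ and independent uniform messages $W_1,\dots,W_K$, with average power at most $P\ge2$. The receivers know $(\omega^n,U)$.

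For $\Delta\ge0$, let $B_P(\Delta)$ be the infimum of the feedback rates at which the sum rate $K\log P-\Delta$ is achievable with vanishing error probability. In the geometric model the sum capacity with perfect CSI is $K\log P+O(1)$, by Proposition 1 and (10) below. Hence $\Delta$ is the rate loss, up to a constant.

Logarithms have base 2. The letter $C$ denotes constants that may depend on the system, but never on $P$, $n$, the code or the rate loss. We call a slope $\beta$

- *sufficient* if $B_P(C)\le\beta\log P+C$ for all $P$;
- *necessary* if $B_P(\Delta)\ge\beta\log P-C(\Delta+1)$ for all $P$ and $\Delta$.

A necessary slope is therefore required even for $\Delta=o(\log P)$, that is, for full multiplexing gain.

## III. LINEAR PRECODING WITH QUANTIZED PATH PARAMETERS

In each scheme below, every user sends a fixed-length description of its own current channel. The BS transmits independent Gaussian streams of power $P/K$ along unit vectors $\mathbf v_1,\dots,\mathbf v_K$. The beam $\mathbf v_k$ depends only on the feedback of the users other than $k$.

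### A. Precoding With High-Order Nulls

Derivative constraints are a classical means of widening a null [8]. We use them to reduce the resolution of the feedback.

Assign an order $m_{jl}\ge1$ to each path. User $j$ quantizes each coordinate of $\theta_{jl}$ uniformly with step $P^{-1/(2m_{jl})}$ and reports nothing about the gains. The BS chooses $\mathbf v_k$ so that its pattern vanishes to order $m_{jl}$ at the quantized direction $\hat\theta_{jl}$, for all $j\ne k$ and all $l$.

Such a beam exists if there are fewer than $M$ linear conditions. A null of order $m$ imposes $m$ conditions on a linear array and $m(m+1)/2$ on a planar array. By Taylor's theorem, $|p_{\mathbf v_k}(\theta_{jl})|\le CP^{-1/2}$. With $\mathbf g_j=(g_{jl})_l$, it follows that
$$|\mathbf h_j^T\mathbf v_k|\le C\|\mathbf g_j\|P^{-1/2},\qquad j\ne k.\tag{4}$$
The feedback slope is $\sum_{j,l}1/(2m_{jl})$ for a linear array and $\sum_{j,l}1/m_{jl}$ for a planar array.

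### B. Precoding With Quantized Channel Directions

Two conventional schemes are useful for small linear arrays. Both rely on the fact that a direction in $\mathbb C^d$ can be described to accuracy $P^{-1/2}$ with $(d-1)\log P+O(1)$ bits.

In the first, as in [1], the BS uses only $K$ antennas and each user quantizes the direction of its channel on those antennas. The slope is $K(K-1)$. In the second, each user quantizes its $s$ angles and the direction of $\mathbf g_j$ to accuracy $P^{-1/2}$. The slope is $K(3s/2-1)$. In both cases $\mathbf v_k$ is zero forced against the reconstructed channels of the other users, so (4) holds.

*Proposition 1:* Each scheme of this section achieves the rate $\log P-C$ for every user. Its slope is therefore sufficient.

*Proof:* Treating interference as noise and using (4), user $k$ achieves at least
$$\log\frac PK+\mathbb E\log|\mathbf h_k^T\mathbf v_k|^2-\mathbb E\log\left(1+C\|\mathbf g_k\|^2\right).$$
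The last expectation is finite. Under $Q$, the beam $\mathbf v_k$ is independent of the parameters of user $k$. Given the beam and the directions, $\mathbf h_k^T\mathbf v_k$ is Gaussian with variance at least $|p_{\mathbf v_k}(\theta_{k1})|^2$. Lemma 1 in Appendix A then gives $\mathbb E_Q|\mathbf h_k^T\mathbf v_k|^{-1/(4M)}\le C$. By (3), the first expectation is at least $-C$. ∎

## IV. CONVERSE ANALYSIS FOR ARBITRARY CODES

### A. Reduction to Linear Precoding

A random matrix $\mathbf V=[\mathbf v_1\cdots\mathbf v_K]$, jointly distributed with $\omega$, is called a *test precoder with gap* $D\ge0$ if
$$\mathbb E\|\mathbf V\|_F^2\le P,\qquad |\mathbf h_j^T\mathbf v_k|\le1\ \text{ almost surely for } j\ne k,\tag{5}$$
$$\sum_{k=1}^K\mathbb E\log\left(1+|\mathbf h_k^T\mathbf v_k|^2\right)\ge K\log P-D.\tag{6}$$
Let $\mathcal R_P(D)$ be the infimum of $I(\omega;\mathbf V)$ over all test precoders with gap $D$.

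*Theorem 1:* For every fading distribution with $\mathbb E\|\mathbf H\|^2<\infty$,
$$B_P(D+K\log K)\le\mathcal R_P(D),\qquad \mathcal R_P\big(C(\Delta+1)\big)\le B_P(\Delta)+C(\Delta+1).$$

*Proof:* See Appendix B. ∎

The second inequality says that any code with a small rate loss contains a good linear precoder. Its $k$th beam is the difference of two codewords that differ only in message $k$ and look alike to all other users. Pairs of this kind underlie the aligned image sets of [3]. Here they are sampled rather than counted, so no density assumption on $\mathbf H$ is needed.

By Theorem 1, a slope $\beta$ is necessary whenever
$$\mathcal R_P(D)\ge\beta\log P-C(D+1)\quad\text{for all }P\text{ and }D.\tag{7}$$

### B. A Lower Bound From Counting Zeros

Each beam must avoid $r=s(K-1)$ paths. Call an integer $\Lambda$ a *zero bound* if, for almost every choice of $r$ directions, the vanishing orders of any nonzero pattern at those directions sum to at most $\Lambda$.

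*Proposition 2:* Let $\Lambda\ge sr$ be a zero bound, and put $Z=\lfloor K\Lambda/(K-1)\rfloor$. Then the slope $\frac{Ks}{2}\psi\big(\frac{Z}{Ks}\big)$ is necessary.

*Proof:* See Appendix C. ∎

A beam can also avoid a user through cancellation among that user's paths, which requires knowledge of the gains. The condition $\Lambda\ge sr$ ensures that this costs more feedback than nulling every path.

## V. FEEDBACK SCALING LAWS

### A. Exact Law for Linear Arrays

*Theorem 2:* For a linear array with $M>s^2(K-1)$, the slope $\beta$ in (1) is both necessary and sufficient.

*Proof:* A pattern is a polynomial of degree at most $M-1$ in $e^{\mathrm i\theta}$. Hence $\Lambda=M-1$ is a zero bound, and Proposition 2 gives necessity.

For sufficiency, write $M-1=(K-1)z+\rho$ with $0\le\rho<K-1$, and let $\mu=\lfloor z/s\rfloor$. Allot $z+1$ zeros to each of $\rho$ users and $z$ zeros to each of the others. Any $K-1$ users receive at most $M-1$ zeros together, so the beams of Section III-A exist.

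Since $s\mu\le z<s(\mu+1)$, each allotment splits into $s$ orders equal to $\mu$ or $\mu+1$. The $Ks$ orders sum to $Kz+\rho=\lfloor K(M-1)/(K-1)\rfloor$. As $\psi$ is linear on $[\mu,\mu+1]$, we obtain $\sum_{j,l}1/(2m_{jl})=\beta$. Proposition 1 completes the proof. ∎

Theorem 2 has three consequences.

- If $s(K-1)$ divides $M-1$, each user needs $\frac{s^2(K-1)}{2(M-1)}\log P+O(1)$ bits. *Doubling the array roughly halves the slope.*
- *The path gains need not be reported.* Uniform scalar quantization of the angles has the optimal slope.
- *Joint feedback encoding, coding across blocks and nonlinear transmission do not lower the slope.*

### B. Linear Arrays of Any Size

For a smaller array, describing the gains can be cheaper than nulling the paths. The next theorem shows that the best of the three schemes in Section III is always within a constant factor of the optimum.

*Theorem 3:* For a linear array with any $M\ge K\ge2$ and any $s\ge1$, let $b=\min\{K,\,s,\,s^2K/M\}$. Then the slope $Kb/160$ is necessary and the slope $3Kb/2$ is sufficient.

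*Proof:* If $b=K$ or $b=s$, sufficiency follows from Section III-B. Otherwise $M>sK$, and we give every path the order $\mu=\lfloor (M-1)/r\rfloor\ge1$. Then
$$\mu\ge\frac{M-1}{2s(K-1)}\ge\frac{M}{2sK},$$
so the slope $Ks/(2\mu)$ is at most $Kb$. Necessity is proved in Appendix D. ∎

### C. Planar Arrays

*Theorem 4:* For an $L\times L$ array with $L-1\ge s\sqrt r$, the slope $Ks\sqrt r/(8L)$ is necessary and the slope $4Ks\sqrt r/L$ is sufficient.

*Proof:* Give every path the order $m=\lfloor (L-1)/\sqrt r\rfloor$. A beam is subject to at most $rm^2<L^2$ conditions. Since $m\ge L/(4\sqrt r)$, the slope $Ks/m$ is at most $4Ks\sqrt r/L$.

For necessity we use the following result of [9]. The multiplicities of a nonzero bivariate polynomial of total degree $d$ on a grid $S\times S$ sum to at most $d|S|$.

Let $\Lambda=2(L-1)\lceil\sqrt r\rceil$, and fix nonnegative integers $m_1,\dots,m_r$ with sum $\Lambda+1$. Consider the linear map that takes $\mathbf v$ to the derivatives of $p_{\mathbf v}$ of order less than $m_i$ at the $i$th direction, for $i=1,\dots,r$. By the quoted result, this map is injective when the directions are distinct points of a grid with $|S|=\lceil\sqrt r\rceil$. One of its maximal minors is therefore a nonzero trigonometric polynomial in the directions, and the map is injective almost everywhere.

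Thus $\Lambda$ is a zero bound, and $\Lambda\ge sr$. Since $\psi(x)\ge1/x$ and $Z/(Ks)\le\Lambda/r$, Proposition 2 gives a necessary slope of at least $Ksr/(2\Lambda)\ge Ks\sqrt r/(8L)$. ∎

The slope per user is thus of order $\sqrt{s^3K/M}$ for a large planar array, compared with $s^2K/M$ for a large linear array.

### D. Numerical Values

Table I evaluates (1) for $K=4$ and compares it with the better of the two conventional schemes. The entries are slopes in $\log P$ at fixed $M$. The additive constants depend on $M$ and have not been optimized, so the table does not predict bit counts at a given power.

**TABLE I.** Total feedback slope for four users

| Paths $s$ | Section III-B | Optimum, $M=64$ | Optimum, $M=256$ |
|---|---|---|---|
| 1 | 2 | 0.095 | 0.024 |
| 2 | 8 | 0.382 | 0.094 |
| 3 | 12 | 0.857 | 0.212 |
| 4 | 12 | 1.533 | 0.377 |

## VI. CONCLUSION

We have characterized the feedback needed for full multiplexing gain in a sparse multipath downlink, over all feedback encoders and all codes. The problem reduces to linear precoding, and then to counting the zeros of beam patterns. For linear arrays with $M>s^2(K-1)$ the slope is exact and decays as $1/M$. For smaller linear arrays and for large planar arrays it is determined within constant factors. The exact slope in those two cases remains open, as does the tradeoff below full multiplexing gain.

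## APPENDIX A
## PRELIMINARY LEMMAS

Write $|\partial^mp|(\theta)$ for the largest modulus of a partial derivative of order $m$ of $p$ at $\theta$.

*Lemma 1:* Let $\theta$ be uniform and fix $m\ge1$. For every pattern $p$ and all $u,w>0$,
$$Q\{|p|\le u,\ |\partial^mp|\ge w\}\le C(u/w)^{1/m}.\tag{8}$$
Moreover, $\mathbb E_Q|p_{\mathbf v}(\theta)|^{-1/(4M)}\le C$ for all unit vectors $\mathbf v$.

*Proof:* If a real function satisfies $|f^{(m)}|\ge w$ on an interval, then $\{|f|\le u\}$ has measure at most $C(u/w)^{1/m}$ in that interval [10]. Take $f=\operatorname{Re}p$ or $f=\operatorname{Im}p$. These have bounded degree, so $\{|f^{(m)}|\ge w/2\}$ consists of a bounded number of intervals. This proves (8) for a linear array.

For a planar array, each derivative of order $m$ is a fixed linear combination of the operators $(\partial_1+i\partial_2)^m$, $i=0,\dots,m$. Apply the previous case on the closed lines of direction $(1,i)$, and integrate over these lines.

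Finally, a nonzero pattern cannot vanish to order $2M$. By compactness, $\max_{m\le2M}|\partial^mp_{\mathbf v}|\ge1/C$ everywhere for unit $\mathbf v$. Thus (8) gives $Q\{|p_{\mathbf v}|\le u\}\le Cu^{1/(2M)}$, which implies the moment bound. ∎

*Lemma 2:* Let $\delta\ge0$ be a continuous semialgebraic function of the sines and cosines of the directions, and suppose that $\delta>0$ almost everywhere. Let $\tau$ be the largest of $2^{-1},2^{-2},\dots$ that is less than $\delta$. Then $\mathbb E\log(1/\tau)$ and $H(\tau)$ are finite.

*Proof:* The zero set of $\delta$ is semialgebraic and null, so it lies in the zero set of a nonzero trigonometric polynomial $\phi$. The Łojasiewicz inequality [11, Cor. 2.6.7] gives $|\phi|^N\le C\delta$ for some $N$. A sufficiently small negative power of $|\phi|$ is integrable, and hence so is one of $\delta$. By (3), $\mathbb E\log(1/\tau)<\infty$. A positive integer variable with finite mean has finite entropy. ∎

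*Lemma 3:* Let $\tau$ be as in Lemma 2, let $\pi$ take at most $C$ values, and put $Y=(\mathbf V,\tau,\pi)$. If $\omega$ lies almost surely in a set $\mathcal E(Y)$, then
$$I(\omega;\mathbf V)\ge\mathbb E\left[-\log Q(\mathcal E(Y))\right]-C.$$

*Proof:* The sum $I(\omega;Y)+\kappa$ is the mean relative entropy of the conditional law of $\omega$ given $Y$ with respect to $Q$. A law supported on $\mathcal E$ has relative entropy at least $-\log Q(\mathcal E)$. Also $I(\omega;Y)\le I(\omega;\mathbf V)+H(\tau)+H(\pi)$. ∎

*Lemma 4:* The smallest singular value $\nu$ of a test precoder with gap $D$ satisfies $\mathbb E\log^+\nu^2\ge\log P-D-C$.

*Proof:* Each logarithm in (6) is at most $\log(1+\|\mathbf H\|^2)+\log(1+\|\mathbf V\|_F^2)$, whose mean is at most $\log P+C$. Subtracting $K-1$ copies of this bound from (6) gives
$$\mathbb E\log\left(1+\min_k|\mathbf h_k^T\mathbf v_k|^2\right)\ge\log P-D-C.$$
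By (5), the off-diagonal part of $\mathbf{HV}$ has norm at most $K$. Hence $\min_k|\mathbf h_k^T\mathbf v_k|\le\|\mathbf H\|\nu+K$, and the lemma follows. ∎

## APPENDIX B
## PROOF OF THEOREM 1

*First inequality.* The strong functional representation lemma [12] states that, for any pair $(X,Y)$ with $I=I(X;Y)<\infty$, there is $U$ independent of $X$ such that $Y$ is a function of $(X,U)$ and $H(Y|U)\le I+\log(I+1)+4$.

Apply it to long groups of independent copies of $(\omega,\mathbf V)$. The BS then obtains $\mathbf V$ at a rate arbitrarily close to $I(\omega;\mathbf V)$. With unit-power Gaussian streams, (5) bounds interference plus noise by $K$. By (6), the sum rate is at least $K\log P-D-K\log K$.

*Second inequality.* Take a code of length $N=nT$ with feedback rate $B$, rates $R_k$ summing to at least $K\log P-\Delta$, and sufficiently small error probability. Write $\Omega=(\omega^n,U)$ and $W=(W_1,\dots,W_K)$. A subscript $-k$ denotes all users except $k$.

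*1) Entropy of the interference.* Let $S_k$ be the sequence $\mathbf h_k[t]^T\mathbf x[t]$ rounded to the nearest Gaussian integers. It is a function of $(W,\Omega)$. The rounding error has squared modulus at most $1/2$, so $I(W_k;y_k^N|S_k,\Omega)\le N\log(3/2)$. Fano's inequality gives
$$NR_k\le I(W_k;S_k|\Omega)+CN.\tag{9}$$

Let $A$ be any Gaussian-integer variable with $\mathbb E|A|^2\le\sigma^2$ and $\sigma\ge1$. Comparison with the distributions proportional to $e^{-|a|^2/\sigma^2}$ and $(1+|a|^2)^{-1/2}e^{-|a|^2/\sigma^2}$ gives, respectively,
$$H(A)\le\log\sigma^2+C,\qquad H(A)\le\tfrac12\log\sigma^2+\tfrac12\mathbb E\log(1+|A|^2)+C.$$
We apply these bounds conditionally on $\Omega$, with
$$\sigma_t^2=C\left(1+\|\mathbf H[t]\|^2\right)\left(1+\mathbb E\big[\|\mathbf x[t]\|^2\,\big|\,\Omega\big]\right).$$
By Jensen's inequality, the time average of $\mathbb E\log\sigma_t^2$ is at most $\log P+C$. The first bound therefore gives $H(S_k|\Omega)\le N(\log P+C)$. Together with (9), this yields
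$$R_k\le\log P+C,\qquad H(S_k|W_k,\Omega)\le N(\log P-R_k+C).\tag{10}$$
Using the sum rate, we conclude for every $k$ that
$$R_k\ge\log P-\Delta-C,\qquad H(S_{-k}|W_{-k},\Omega)\le N(\Delta+C).\tag{11}$$

*2) Construction of the precoder.* Given $(W,\Omega)$, draw $W_1',\dots,W_K'$ independently. The variable $W_k'$ is uniform over those values of message $k$ that, together with $(W_{-k},\Omega)$, produce the same $S_{-k}$. Then $W_k$ and $W_k'$ are conditionally i.i.d. given $(W_{-k},S_{-k},\Omega)$.

Let $\mathbf x^{(k)}$ be the codeword for $(W_{-k},W_k',F,U)$. Given $\Omega$, it has the same law as $\mathbf x$. Choose a uniform time $t$, take $\omega$ to be the state at that time, and set
$$\mathbf v_k=\frac{\mathbf x[t]-\mathbf x^{(k)}[t]}{2\sqrt K}.$$
Then $\mathbb E\|\mathbf V\|_F^2\le P$. The two codewords have the same rounded output at each user $j\ne k$, so $|\mathbf h_j^T\mathbf v_k|\le1$. This proves (5).

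*3) Information carried by the precoder.* By construction,
$$H(W_k'|W,\Omega)=H(W_k|W_{-k},S_{-k},\Omega)=NR_k-H(S_{-k}|W_{-k},\Omega).$$
Conditional independence and (11) give $I(W';W,\Omega)\le KN(\Delta+C)$. Since $(W,U)$ is independent of $\omega^n$,
$$I(\omega^n;W,W',F,U)\le H(F|U)+I(W';W,\Omega)\le nB+KN(\Delta+C).$$
All the codewords above are functions of $(W,W',F,U)$, and the blocks are independent. Hence $I(\omega;\mathbf V)\le B+KT(\Delta+C)$.

*4) Gain of the precoder.* Let $S_k'$ be the rounded output of $\mathbf x^{(k)}$ at user $k$. Conditioning on $(W_{-k},W_k',S_{-k})$ and using (9) and (11), we find
$$\begin{aligned}H(S_k-S_k'|\Omega)&\ge H(S_k|W_{-k},S_{-k},\Omega)\\&\ge I(W_k;S_k|\Omega)-H(S_{-k}|W_{-k},\Omega)\\&\ge N(\log P-2\Delta-C).\end{aligned}$$
Apply the second entropy bound of step 1 to $A=S_k[t]-S_k'[t]$ at each time. Averaging over time gives $\mathbb E\log(1+|A|^2)\ge\log P-4\Delta-C$. Finally, $|A|\le2\sqrt K|\mathbf h_k^T\mathbf v_k|+\sqrt2$. Thus (6) holds with $D=4K\Delta+C$. ∎

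## APPENDIX C
## PROOF OF PROPOSITION 2

Let $\mu=\lfloor\Lambda/r\rfloor=\lfloor Z/(Ks)\rfloor$, so that $\mu\ge s$. Define
$$\ell(x)=\frac1\mu+\frac1{\mu+1}-\frac{x}{\mu(\mu+1)}.$$
This line agrees with $\psi$ on $[\mu,\mu+1]$, and $\ell(m)\le1/m$ for all integers $m\ge1$. Put $\alpha=s\,\ell(0)/2$ and $\beta=\frac{Ks}2\ell\big(\frac Z{Ks}\big)$. Since $\mu\ge s$, we have $\alpha<1$.

Define a function of the directions by
$$\delta=\min\ \max_{j\ne k,\ l}\ \max_{i<m_{jl}}|\partial^ip_{\mathbf v}|(\theta_{jl}).$$
The minimum is over $k$, unit vectors $\mathbf v$, and nonnegative integers $(m_{jl})_{j\ne k}$ with sum $\Lambda+1$. The function $\delta$ is continuous and semialgebraic. It is positive almost everywhere because $\Lambda$ is a zero bound. Let $\tau$ be given by Lemma 2.

Take a test precoder with gap $D$ and smallest singular value $\nu$. Put $w=\tau\nu$, and suppose first that $w>1$. Let $m_k(\theta)$ be the least $m\geq0$ with $|\partial^mp_{\mathbf v_k}|(\theta)\ge\tau\|\mathbf v_k\|$, or infinity if there is none. Since $\tau<\delta$,
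$$\sum_{j\ne k}\sum_l m_k(\theta_{jl})\le\Lambda\quad\text{for every }k.$$

For each user $j$, choose $k(j)\ne j$ to minimize $\sum_lm_k(\theta_{jl})$, and call the minimum $z_j$. Then $\sum_{j\ne k}z_j\le\Lambda$ for every $k$. Summing over $k$ gives $\sum_jz_j\le Z$. Put $m_{jl}=m_{k(j)}(\theta_{jl})$ and
$$\lambda_j=\max\Big\{0,\ \frac12\sum_l\ell(m_{jl})\Big\}.$$
As $\ell$ is affine and decreasing, $\lambda_j\le\alpha$ and $\sum_j\lambda_j\ge\beta$.

Let $\pi$ list all $k(j)$ and $m_{jl}$. Now hold $(\mathbf V,\tau,\pi)$ fixed and let the state vary according to $Q$. Let $\mathcal O_j$ be the event that $m_{k(j)}(\theta_{jl})=m_{jl}$ for all $l$, and let
$$\mathcal E_j=\mathcal O_j\cap\{|\mathbf h_j^T\mathbf v_{k(j)}|\le1\}.$$
The actual state lies in $\mathcal E=\bigcap_j\mathcal E_j$, and the events $\mathcal E_j$ are independent under $Q$.

With $X=\max_l|p_{\mathbf v_{k(j)}}(\theta_{jl})|$, we claim that
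$$Q(\{X\le u\}\cap\mathcal O_j)\le C(u/w)^{2\lambda_j}\quad\text{for all }u>0.$$
This is trivial for $u\ge w$. For $u<w$, the event is empty if some $m_{jl}=0$. Otherwise the claim follows from (8), the independence of the paths, and $\sum_l1/m_{jl}\ge2\lambda_j$.

Given the directions, $\mathbf h_j^T\mathbf v_{k(j)}$ is complex Gaussian with variance at least $X^2$. Therefore
$$Q(\mathcal E_j)\le\mathbb E_Q\left[\min\{1,X^{-2}\}\mathbf 1_{\mathcal O_j}\right]\le C\int_1^\infty\frac{2}{u^3}\Big(\frac uw\Big)^{2\lambda_j}du\le\frac{Cw^{-2\lambda_j}}{1-\alpha}.$$
Multiplying over the users, we obtain
$$-\log Q(\mathcal E)\ge\beta\log^+\nu^2-2\beta\log(1/\tau)-C.$$
When $w\le1$, the same inequality holds with $\mathcal E$ equal to the whole state space. Lemmas 2–4 now give (7). ∎

## APPENDIX D
## PROOF OF NECESSITY IN THEOREM 3

Here the beams must be treated jointly. Set
$$q=\Big\lceil\frac{\min\{K,s\}}4\Big\rceil,\quad d=K-q,\quad s'=\Big\lceil\frac s2\Big\rceil,\quad K'=\Big\lceil\frac K2\Big\rceil,\quad m=1+\Big\lceil\frac{8M}{Ks}\Big\rceil.$$
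Note that $d\ge K/2$ and $q\le s'$. A *configuration* consists of:

- a $K$-dimensional subspace $\mathcal V\subset\mathbb C^M$;
- a selection of $K'$ users, with $s'$ paths for each;
- a $d$-dimensional subspace $\mathcal V_j\subset\mathcal V$ for each selected user $j$.

The next lemma uses a specialization and a Wronskian count, both familiar from the theory of linear series [13].

*Lemma 5:* For almost all directions, there is no configuration in which, for each selected user $j$, all patterns of $\mathcal V_j$ vanish to order $m$ at the selected paths of that user.

*Proof:* Fix the selected users and paths, and regard patterns as polynomials in $z=e^{\mathrm i\theta}$. Consider the set of points $(z_{jl})\in\mathbb C^{K's'}$ for which subspaces exist with every polynomial of $\mathcal V_j$ divisible by $\prod_l(z-z_{jl})^m$. This set is algebraic, because divisibility by a monic polynomial is a closed condition and Grassmannians are projective.

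Suppose it contains a point with $z_{jl}=\zeta_j$ for all $l$, where the $\zeta_j$ are distinct. Let $a_0<\dots<a_{K-1}$ be the vanishing orders of the nonzero elements of $\mathcal V$ at $\zeta_j$. Then $a_q\ge ms'$, so the Wronskian of $\mathcal V$ vanishes at $\zeta_j$ to order $\sum_i(a_i-i)\ge d(ms'-q)$. In total it has at least
$$K'd(ms'-q)\ge\frac{K^2}4\cdot\frac{(m-1)s}2\ge KM$$
zeros. But the Wronskian is a nonzero polynomial of degree at most $K(M-K)$, a contradiction. The algebraic set is therefore proper, and it meets the torus in a null set. ∎

For each configuration, take the maximum of $|p_{\mathbf v}^{(i)}(\theta_{jl})|$ over the selected pairs $(j,l)$, the orders $i<m$ and the unit vectors $\mathbf v\in\mathcal V_j$. Let $\delta$ be the minimum of this quantity over all configurations. By compactness and Lemma 5, $\delta$ satisfies the hypotheses of Lemma 2, which supplies $\tau$.

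Take a test precoder with gap $D$, and suppose that $\nu>1$. Fix a user $j$, and let the columns of $\mathbf A$ be an orthonormal basis of $\operatorname{span}\{\mathbf v_k:k\ne j\}$. By (5),
$$\|\mathbf A^T\mathbf h_j\|\le\sqrt K/\nu.\tag{12}$$
Define
$$\mathbf b_l=\mathbf A^T\mathbf a(\theta_{jl}),\qquad\boldsymbol\Gamma_l=\mathbf I+\nu^2\sum_{i\le l}\mathbf b_i\mathbf b_i^H.$$
For fixed $\mathbf V$ and fixed directions, the $Q$-probability of (12) is at most
$$e^K\,\mathbb E_Q\exp\Big(-\nu^2\Big\|\sum_lg_{jl}\mathbf b_l\Big\|^2\Big)=\frac{e^K}{\det\boldsymbol\Gamma_s}.\tag{13}$$

For $\mathbf c\in\mathbb C^{K-1}$, let $f_{\mathbf c}$ be the pattern of $\mathbf A\bar{\mathbf c}$, so that $f_{\mathbf c}(\theta_{jl})=\mathbf c^H\mathbf b_l$. Call a unit vector $\mathbf c$ *admissible at* $l$ if $\mathbf c^H\boldsymbol\Gamma_{l-1}\mathbf c\le\nu$. Call path $l$ *steep* if some $\mathbf c$ admissible at $l$ has $\max_{i<m}|f_{\mathbf c}^{(i)}(\theta_{jl})|\ge\tau$. Call user $j$ *costly* if $\det\boldsymbol\Gamma_s\ge\nu^q$ or at least $s/2$ of its paths are steep.

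*1) At least $K/2$ users are costly.* If user $j$ is not costly, then fewer than $q$ eigenvalues of $\boldsymbol\Gamma_s$ exceed $\nu$. The remaining eigenvectors span a space of dimension at least $d$, whose unit vectors are admissible at every $l$. At least $s'$ paths are not steep. At those paths, the patterns of these unit vectors have all derivatives of order less than $m$ below $\tau$.

If there were $K'$ such users, they would form a configuration in the column space of $\mathbf V$ showing that $\delta\le\tau$. This contradicts the choice of $\tau$.

*2) A costly user has small probability.* Hold $(\mathbf V,\tau)$ fixed. Let $\mathcal E_j$ be the event that user $j$ is costly and (12) holds. By (13), the case $\det\boldsymbol\Gamma_s\ge\nu^q$ contributes at most $C\nu^{-q}$ to $Q(\mathcal E_j)$. For the other case, write
$$\det\boldsymbol\Gamma_s=\prod_{l=1}^s\gamma_l,\qquad\gamma_l=1+\nu^2\mathbf b_l^H\boldsymbol\Gamma_{l-1}^{-1}\mathbf b_l.$$
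The Cauchy–Schwarz inequality gives $\gamma_l\ge1+\nu|f_{\mathbf c}(\theta_{jl})|^2$ for every $\mathbf c$ admissible at $l$.

Condition on the first $l-1$ directions. The admissible set has a $(\tau/C)$-net of at most $C\tau^{-2K}$ admissible points. If path $l$ is steep, then $|f^{(i)}_{\mathbf c}(\theta_{jl})|\ge\tau/2$ for some net point $\mathbf c$ and some $i<m$. For each such pair, (8) gives
$$Q\{|f_{\mathbf c}|\le u,\ |f_{\mathbf c}^{(i)}|\ge\tau/2\}\le C(u/\tau)^{1/m}\quad\text{for all }u>0.$$
The cases $i=0$ and $u\ge\tau/2$ of this bound are immediate. Put $u=\sqrt{x/\nu}$, integrate against $(1+x)^{-2}dx$, and sum over the pairs. This yields
$$\mathbb E_Q\left[\gamma_l^{-1}\mathbf 1\{l\text{ is steep}\}\,\middle|\,\theta_{j1},\dots,\theta_{j,l-1}\right]\le C\tau^{-C}\nu^{-1/(2m)}.$$

Now fix a set of at least $s/2$ steep paths. Integrate the directions from last to first, using the last bound on this set and $\gamma_l\ge1$ elsewhere. Summing over the sets and applying (13), we get
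$$Q(\mathcal E_j)\le C\tau^{-C}\nu^{-\eta},\qquad\eta=\min\Big\{q,\ \frac s{4m}\Big\}.$$

*3) Conclusion.* Let $\pi$ be the set of costly users, and let $\mathcal E=\bigcap_{j\in\pi}\mathcal E_j$. The actual state lies in $\mathcal E$, and the events $\mathcal E_j$ are independent under $Q$. Hence
$$-\log Q(\mathcal E)\ge\frac{K\eta}4\log^+\nu^2-C\log(1/\tau)-C.$$
For $\nu\le1$ this holds with $\mathcal E$ equal to the whole state space. Lemmas 2–4 give (7) with slope $K\eta/4$. Finally, $m\le2+8M/(Ks)$ implies $\eta\ge b/40$. ∎
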